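# On Belyi's theorem and monodromy fixed fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Belyi's theorem, every algebraic number lies in the field of moduli of a Galois cover of the line branched at three points. The simple groups in his construction grow with the height of the number. We prove that they can be bounded in terms of its degree alone, and that the same finitely many non-abelian simple groups then suffice for all nilpotent extensions. In particular, solvable covers reach every nilpotent extension of every number field of degree at most four. The method also shows that the pro-$\ell$ monodromy of the torsion points of a CM elliptic curve cuts out every $\ell$-extension of the CM field.

**Contents.** 1. Introduction. 2. Monodromy fixed fields and neutral configurations. 3. Deformation of Belyi's reduction. 4. Special loci in complements of hyperplanes. 5. Nilpotent extensions and monodromy.

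## 1. Introduction

Let $\mathcal C$ be a full class of finite groups, that is, a class closed under subgroups, quotients and extensions. Write $\pi_1^{\mathcal C}$ for the maximal pro-$\mathcal C$ quotient of the geometric fundamental group. The homotopy exact sequence of the thrice-punctured line gives a representation

$$\varphi^{\mathcal C}\colon G_{\mathbb Q}\longrightarrow \operatorname{Out}\pi_1^{\mathcal C}(\mathbb P^1\setminus\{0,1,\infty\}).$$

The fixed field $\mathbb Q^{\mathcal C}_{0,3}$ of its kernel is the compositum of the fields of moduli of the $G$-covers of this curve, for $G\in\mathcal C$.

When $\mathcal C$ is the class of $\ell$-groups, this field governs all moduli of curves. By Oda's prediction, it is the monodromy fixed field of every stack $\mathcal M_{g,m}$, see [IN97; HM11; Tak12]. By Collas and Philip [CP23], it is also that of the $\mathbb Z/\ell\mathbb Z$-special loci. These independence results leave the size of the field to be determined.

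> **Problem.** *Given a number field $L$, which finite groups must $\mathcal C$ contain in order that $L\subset\mathbb Q^{\mathcal C}_{0,3}$?*

Earlier work concerns the two extremes. For $\ell$-groups, Anderson and Ihara [AI88] generate the field by their higher circular units, and ask whether it is the maximal pro-$\ell$ extension of $\mathbb Q(\mu_\ell)$ unramified outside $\ell$. For odd regular $\ell$ this follows from Sharifi [Sha02] and Brown [Bro12].

For the class of all finite groups the field is $\overline{\mathbb Q}$, by Belyi [Bel79]; see also [GJ15]. Belyi's proof first makes the branch points rational. It then removes a branch point $m/(m+n)$ by means of $t^m(1-t)^n$, whose monodromy group is $\mathfrak S_{m+n}$ when $m$ and $n$ are coprime. This second step involves arbitrarily large alternating groups, even for quadratic fields.

### Covers with bounded composition factors

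Let $\mathcal C_D$ be the full class of finite groups whose non-abelian composition factors are subquotients of $\mathfrak S_D$. It contains only finitely many non-abelian simple groups, and for $D\le4$ it is the class of solvable groups. Call a number field *$d$-constructible* if it is contained in a tower of extensions of $\mathbb Q$ whose steps have degree at most $d$.

**Theorem A.** *Let $d\ge3$ and $D=d^{\,d-2}$. Then $\mathbb Q^{\mathcal C_D}_{0,3}$ contains every $d$-constructible number field, together with all its nilpotent Galois extensions.*

Thus one finite list of non-abelian simple groups serves for all number fields of degree $d$, whatever their discriminants. For $d=3$ the list is empty.

**Corollary.** *The kernel of the outer action of $G_{\mathbb Q}$ on the prosolvable fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$ fixes:*

1. *every nilpotent extension of a number field of degree at most $4$;*
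2. *every Galois number field whose group has a nilpotent normal subgroup of index $2^a3^b$.*

The same method applies to complex multiplication. Let $K$ be an imaginary quadratic field, and let $E\colon y^2=x(x-1)(x-\lambda)$ have complex multiplication by $\mathcal O_K$. Let $T$ be the set of abscissae of its nonzero torsion points, so that $\mathbb Q(T)=K^{\rm ab}$. Denote by $\mathbb Q^\ell_T$ the compositum, over the finite sets $\{0,1\}\subset S\subset T$, of the fixed fields of the kernels of

$$G_{\mathbb Q(S)}\longrightarrow\operatorname{Out}\pi_1^\ell(\mathbb A^1\setminus S).$$

**Theorem B.** *For every prime $\ell$, the field $\mathbb Q^\ell_T$ contains the maximal pro-$\ell$ extension of $K(\mu_\ell)$.*

This gives a nilpotent form of Kronecker's Jugendtraum, with explicit generators (Corollary 5.2). The closest results are Anderson's generators for the almost abelian extensions of $\mathbb Q$ [And02], and Ishii's theorem on once-punctured CM curves [Ish23]. Ishii's theorem controls ramification, but assumes regularity conditions and an elliptic analogue of the Deligne–Ihara conjecture.

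Our results are lower bounds, and we do not determine these fields exactly. We do not decide whether $G_{\mathbb Q}$ acts faithfully on the prosolvable fundamental group. Nor do we control ramification, so we do not answer the question of Anderson and Ihara.

*The paper is organized as follows.* Section 2 introduces neutral configurations, on whose pro-$\ell$ paths the Galois group acts trivially. They are close to Hoshi's moderate points [Hos15], and we compare them along families, in the spirit of [IN97]. Section 3 replaces Belyi's second step by a deformation of the integers $\alpha$ into the $q$-integers $(t^\alpha-1)/(t-1)$, which at roots of unity can be handled by a cyclic cover. Section 4 shows that neutrality passes to $\ell$-extensions. Here, as in [CP23], a $\mathbb Z/\ell\mathbb Z$-special locus turns out not to enlarge the monodromy field. Section 5 concludes.

*Notations and conventions.* We fix a prime $\ell$ and an embedding $\overline{\mathbb Q}\subset\mathbb C$. Fundamental groups are geometric. A $\mathcal C$-cover is a finite étale cover with monodromy group in $\mathcal C$; a composite of $\mathcal C$-covers is again one. We write $\pi_1^\ell(X;x,y)$ for the set of pro-$\ell$ paths from $x$ to $y$, and compose paths from right to left. Critical values of polynomials are the finite ones.

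## 2. Monodromy fixed fields and neutral configurations

Throughout this section $\Omega$ is a subfield of $\overline{\mathbb Q}$. We first pass from outer actions to actions on paths, and then compare the latter along a family.

### 2.1. Paths between cusps

**2.1.1.** Let $X$ be a smooth geometrically connected variety over $\Omega$, let $x,y\in X(\Omega)$, and let $\widetilde X$ be the universal pro-$\ell$ cover of $X_{\overline{\mathbb Q}}$. A path from $x$ to $y$ is a bijection $\widetilde X_x\to\widetilde X_y$ that commutes with the deck group. An element of $G_\Omega$ acts on paths by conjugation by any of its lifts to $\widetilde X$.

The action on $\pi_1^\ell(X;x,y)$ is trivial if and only if some path is invariant and the action on $\pi_1^\ell(X,x)$ is trivial.

**Definition 2.1.** For a tuple $\mathbf s=(s_1,\dots,s_r)$ of $r\ge2$ distinct elements of $\Omega$, put

$$P(\mathbf s)=\pi_1^\ell(\mathbb A^1\setminus\{s_3,\dots,s_r\};\,s_1,s_2).$$

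The tuple is *neutral* if $G_\Omega$ acts trivially on $P(\mathbf s)$. A set of algebraic numbers is *neutral* if it is contained in $\Omega$ and all its tuples of distinct elements are neutral.

Neutrality is invariant under affine transformations defined over $\Omega$.

**2.1.2.** The following lemma is a form of the usual canonical lifting, compare [AI88]. The cusps of a cover of $\mathbb A^1\setminus S$ are the points of its smooth compactification above $S\cup\{\infty\}$.

**Lemma 2.2.** *Let $\mathcal C$ be a full class containing the $\ell$-groups, and let $S\subset\Omega$ be finite with $|S|\ge2$. Assume that the outer action of $G_\Omega$ on $\Pi=\pi_1^{\mathcal C}(\mathbb A^1\setminus S)$ is trivial. Then the compactification $\overline Y$ of any connected $\mathcal C$-cover of $\mathbb A^1\setminus S$ has a model over $\Omega$ with the following properties.*

1. *All cusps are rational.*
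2. *If $Z$ is a set of cusps and $x,y$ are cusps outside $Z$, then $G_\Omega$ acts trivially on $\pi_1^\ell(\overline Y\setminus Z;x,y)$.*
3. *A function with divisor supported on the cusps, and with value in $\Omega^\times$ at one cusp, is defined over $\Omega$.*

*Proof.* Let $M$ be the function field of the universal pro-$\mathcal C$ cover. Each cuspidal inertia group is a free factor of the free pro-$\mathcal C$ group $\Pi$, which has rank at least $2$. By [RZ10, Theorem 9.1.12], these inertia groups are their own normalizers and $\Pi$ has trivial centre.

Every $\sigma\in G_\Omega$ therefore has a unique lift $\tilde\sigma$ to $M$ that commutes with $\Pi$. These lifts define a continuous action of $G_\Omega$ on $M$. It preserves the function field of every subcover, which gives the models.

Let $w$ be a place of $M$ above $S\cup\{\infty\}$. Then $\tilde\sigma w=\delta w$ for some $\delta\in\Pi$. Since $\tilde\sigma$ centralizes the inertia group $I_w$, the element $\delta$ normalizes it. Hence $\delta\in I_w$ and $\tilde\sigma w=w$. This proves (1).

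Since $\mathcal C$ is full, the universal pro-$\ell$ cover of $\overline Y\setminus Z$ has its function field inside $M$. The lift $\tilde\sigma$ preserves this subfield, and it fixes every point above $x$ and $y$. This proves (2).

For $f$ as in (3), the functions $f$ and $\tilde\sigma f$ have the same divisor. They also have the same nonzero value at one point, so they are equal. ∎

### 2.2. Transport along a family

**2.2.1.** A *family* on a smooth connected variety $B$ is a finite set of regular functions whose pairwise differences vanish nowhere. Let $X\subset B\times\mathbb A^1$ be the complement of the graphs of a family $\{h_i\}$.

Over $\mathbb C$, the map $X\to B$ is a locally trivial fibration with the continuous section $1+\sum|h_i|$. Its topological fundamental group is therefore $\Lambda\rtimes\pi_1(B)$, with $\Lambda$ free of finite rank, and $\pi_1(B)$ acts trivially on $\Lambda^{\rm ab}$. The automorphisms of the completion $\Lambda^\ell$ that are trivial on its abelianization form a pro-$\ell$ group. Consequently

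$$\pi_1^\ell(X)=\Lambda^\ell\rtimes\pi_1^\ell(B).\tag{2.1}$$

**Proposition 2.3.** *Let $\mathbf f=(f_1,\dots,f_r)$ be an ordered family on $B$, with $B$ and $\mathbf f$ defined over $\Omega$. Suppose that $b,c\in B(\Omega)$ are joined by a $G_\Omega$-invariant pro-$\ell$ path. If $\mathbf f(b)$ is neutral, then so is $\mathbf f(c)$.*

*Proof.* Let $X$ be the complement of the graphs of $f_3,\dots,f_r$, and regard $f_1,f_2$ as sections of $X\to B$. By (2.1), the set $P(\mathbf f(b))$ is equivariantly identified with the set of paths in $X$ from $f_1(b)$ to $f_2(b)$ that project to the trivial loop. The same holds at $c$.

For an invariant path $\gamma$ from $b$ to $c$, the map

$$p\longmapsto f_{2*}(\gamma)\,p\,f_{1*}(\gamma)^{-1}$$

is then a $G_\Omega$-equivariant bijection $P(\mathbf f(b))\to P(\mathbf f(c))$. ∎

## 3. Deformation of Belyi's reduction

In this section we fix $d\ge3$ and put $D=d^{\,d-2}$, $\mathcal C=\mathcal C_D$ and $\Omega=\mathbb Q^{\mathcal C}_{0,3}$. Lemma 2.2 then applies with $S=\{0,1\}$. We prove that $d$-constructible fields are neutral.

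### 3.1. Polynomials of bounded degree

**3.1.1.** We keep the first step of Belyi's argument, and record the degrees that occur in it.

**Lemma 3.1.** *Let $A$ be a finite subset of a $d$-constructible field. There are finite sets $A_0,\dots,A_e$ and nonconstant polynomials $\beta_1,\dots,\beta_e$ of degree at most $d$ such that:*

- *$A_0\subset\mathbb Q$ and $A\subset A_e$;*
- *$A_k=\beta_k^{-1}(A_{k-1})$ for every $k$;*
- *the critical values of $\beta_k$ lie in $A_{k-1}$.*

*Proof.* Let $\mathbb Q=F_0\subset\dots\subset F_h$ be the tower. Suppose that a finite set consists of elements of degree at most $d$ over $F_j$, not all of them in $F_j$. Let $\beta$ be the minimal polynomial over $F_j$ of an element of maximal degree $m$. Replace the set by its image under $\beta$, together with the critical values of $\beta$.

No degree increases, the chosen element goes to $0$, and the critical values have degree less than $m$. The number of elements of degree $m$ thus decreases. After finitely many steps the set lies in $F_j$, so its elements have degree at most $d$ over $F_{j-1}$.

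We continue down to $F_0$. Let $A_0$ be the final set, and number the polynomials in reverse order. ∎

**3.1.2.** These polynomials can be deformed at the cost of a $\mathcal C$-cover of the base. For a family $\mathcal F$ on $B$ and $z\in B$, write $\mathcal F(z)$ for its set of values at $z$.

**Lemma 3.2.** *Let $\mathcal F$ be a family on a curve $B$ over $\overline{\mathbb Q}$, and let $c\in B$. Let $\beta$ be a nonconstant polynomial of degree $m\le d$ with critical values in $\mathcal F(c)$. Then there are a connected $\mathcal C$-cover $\pi\colon B'\to B$, a family $\mathcal F'$ on $B'$ and a point $c'$ above $c$ such that:*

1. *$\mathcal F'(c')$ is an affine image of $\beta^{-1}(\mathcal F(c))$;*
2. *for every $z\in B'$, one has $\mathcal F'(z)=\gamma_z^{-1}(\mathcal F(\pi z))$, where $\gamma_z$ is a polynomial of degree $m$ with critical values in $\mathcal F(\pi z)$.*

*Proof.* We may assume that $m\ge2$. After an affine change of variable, $\beta$ is *normalized*, that is, of the form $t^m+a_2t^{m-2}+\dots+a_m$.

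Consider the pairs $(b,\gamma)$, with $b\in B$ and $\gamma$ normalized of degree $m$, that satisfy the following condition: for each $f\in\mathcal F$, the multiplicities of $\gamma$ above $f(b)$ form the same partition of $m$ as those of $\beta$ above $f(c)$. By the Riemann–Hurwitz formula, such a $\gamma$ has no other critical value.

By Riemann's existence theorem, these pairs form a finite étale cover $H\to B$, on which the coefficients of $\gamma$ are regular functions. It is a pullback of a Hurwitz space of polynomials, see [LZ04, Chapter 5].

The Lyashko–Looijenga map sends a normalized polynomial to the multiset of its critical values. It is a finite morphism $\mathbb A^{m-1}\to\mathbb A^{m-1}$ of degree $m^{m-2}$ [Loo74]. Each fibre of $H\to B$ lies in one of its fibres, so $H\to B$ has degree at most $m^{m-2}\le D$.

Let $H_0$ be the component of $(c,\beta)$. For each $f\in\mathcal F$, the multiplicities of the roots of $\gamma(t)=f(b)$ are constant. The distinct roots therefore form an étale cover of $H_0$ of degree at most $m\le D$.

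Let $B'$ be the smallest connected Galois cover of $H_0$ that splits all these covers, and let $\mathcal F'$ be the set of roots. Then $B'\to B$ is a $\mathcal C$-cover, and any point $c'$ above $(c,\beta)$ has the required property. ∎

### 3.2. From rational numbers to roots of unity

**Theorem 3.3.** *Every $d$-constructible field is neutral over $\Omega=\mathbb Q^{\mathcal C}_{0,3}$. In particular, it is contained in $\Omega$.*

*Proof.* Let $A$ be a finite subset of such a field, with $0,1\in A$. Choose $A_k$ and $\beta_k$ as in Lemma 3.1. We show that $A_e$ is neutral.

*The initial family.* Enlarge $A_0$ if necessary, so that it has at least two elements. Choose a set $I$ of positive integers that is an affine image of $A_0$, and a positive common multiple $N$ of its nonzero differences. The polynomials

$$f_\alpha(t)=\frac{t^\alpha-1}{t-1}\qquad(\alpha\in I)$$

form a family $\mathcal F_0$ on the curve

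$$B_0=\mathbb G_m\setminus(\mu_N\setminus\{1\}).$$

Indeed, $f_\alpha(1)=\alpha$, and every zero of a difference $f_\alpha-f_{\alpha'}$ is either $0$ or a nontrivial $N$-th root of unity.

Put $n=2N$, and let $b\in B_0$ be a primitive $n$-th root of unity. Then $\mathcal F_0(1)=I$, while $\mathcal F_0(b)$ is an affine image of the set

$$R=\{b^\alpha\mid\alpha\in I\}\subset\mu_n.$$

*Lifting the family.* Apply Lemma 3.2 successively to $\beta_1,\dots,\beta_e$, each composed with the affine map obtained at the previous step. This gives a connected $\mathcal C$-cover $B\to B_0$, a family $\mathcal F$ on $B$, and a point $c$ above $1$ such that $\mathcal F(c)$ is an affine image of $A_e$.

Let $h_0,h_1\in\mathcal F$ correspond to $0,1\in A_e$. Replace every $f\in\mathcal F$ by $(f-h_0)/(h_1-h_0)$. The family now contains the constants $0$ and $1$, and $\mathcal F(c)=A_e$.

*The fibre at a root of unity.* Choose $b'\in B$ above $b$. By Lemma 3.2 (2), we have $\mathcal F(b')=\gamma^{-1}(R)$, where $\gamma$ is a composite of polynomials of degree at most $d$ and has its critical values in $R$.

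The polynomial $\psi(z)=\gamma(z)^n$ then has its critical values in $\{0,1\}$. It defines a $\mathcal C$-cover of $\mathbb A^1\setminus\{0,1\}$, whose cusps include $\infty$ and the points of $\mathcal F(b')$. Since $0$ and $1$ are among these cusps, Lemma 2.2 (3) shows that the coordinate $z$ is defined over $\Omega$ on the model of this cover. By Lemma 2.2 (1) and (2), the set $\mathcal F(b')$ is neutral.

*Transport.* The composite of $B\to B_0$ with $t\mapsto t^n$ restricts to a $\mathcal C$-cover $Y$ of $\mathbb A^1\setminus\{0,1\}$. We have $B=\overline Y\setminus Z$ for a set $Z$ of cusps, and $b'$ and $c$ are cusps outside $Z$. By Lemma 2.2, the curve $B$ has a model over $\Omega$ on which $b'$ and $c$ are rational and are joined by an invariant pro-$\ell$ path.

Since $0\in\mathcal F$, every other function in $\mathcal F$ is a unit on $B$. Its value at $b'$ lies in $\Omega^\times$, so it is defined over $\Omega$ by Lemma 2.2 (3). Hence $A_e=\mathcal F(c)\subset\Omega$. Proposition 2.3, applied to every tuple of distinct elements of $\mathcal F$, shows that $A_e$ is neutral. ∎

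## 4. Special loci in complements of hyperplanes

Let $\Omega\subset\overline{\mathbb Q}$ be arbitrary again, and let $F$ be a neutral number field. We show that a radical extension of exponent $\ell$ of $F$ is neutral, by realizing it as an isolated fixed point of an automorphism of order $\ell$.

The use of Smith theory to control centralizers in profinite groups is classical; see [LS97] for its role in Grothendieck–Teichmüller theory. Hyperplane arrangements appear in a related Galois setting in [PT21].

### 4.1. Rational points and acyclic towers

By an *$F$-complement* we mean the complement, in a projective space over $F$, of a nonempty finite union of hyperplanes defined over $F$.

**Lemma 4.1.** *If $U$ is an $F$-complement and $x,y\in U(F)$, then $G_\Omega$ acts trivially on $\pi_1^\ell(U;x,y)$.*

*Proof.* An $F$-line that meets $U$ intersects it in an affine line with finitely many $F$-points removed. By neutrality, the line through $x$ and $y$ provides an invariant path.

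The lines through $x$ that meet the hyperplanes in distinct points form a dense open set $W$ of directions. Their intersections with $U$ sweep out a dense open subset of the blow-up of $U$ at $x$. This subset is fibred over $W$, with a section that is contracted to $x$. The fundamental group of any one fibre therefore surjects onto $\pi_1(U,x)$.

Choosing the fibre over a point of $W(F)$, we see that $G_\Omega$ acts trivially on $\pi_1^\ell(U,x)$. ∎

**Lemma 4.2.** *Every $F$-complement contains an $F$-complement $U'$ with the following property: on any connected $\ell$-cover of $U'$, any class of positive degree in singular cohomology with coefficients in $\mathbb F_\ell$ vanishes on a further connected $\ell$-cover.*

*Proof.* We construct a fibre-type arrangement, as in [FR85]. Put one hyperplane at infinity. Each of the others is either vertical or the graph of an affine function $h_i$ of all the coordinates but the last.

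In the base, remove the vertical hyperplanes and the loci $h_i=h_j$, and shrink further by induction on the dimension. We obtain $U'$ as an iterated fibration of the kind considered in 2.2.1. In particular, $U'$ is aspherical.

Let $\Gamma$ be its topological fundamental group, and $\Gamma^\ell$ the pro-$\ell$ completion. We claim that

$$H^*(\Gamma^\ell,\mathbb F_\ell)\longrightarrow H^*(\Gamma,\mathbb F_\ell)$$

is an isomorphism. This holds for a free group of finite rank. It follows in general by induction, on comparing the Hochschild–Serre spectral sequences through (2.1), since the base acts trivially on the cohomology of the fibre.

By dévissage, the same holds for all finite $\mathbb F_\ell[\Gamma^\ell]$-modules. By Shapiro's lemma, the cohomology of a connected $\ell$-cover is then that of the corresponding open subgroup of $\Gamma^\ell$. A class of positive degree of a profinite group vanishes on some open subgroup. ∎

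### 4.2. The isolated fixed point

**4.2.1.** Let $F'=F(\theta)\ne F$, with $\theta^\ell=a\in F$. We first note that $F'\subset\Omega$. By neutrality, every pro-$\ell$ path from $1$ to $a$ in $\mathbb G_m$ is invariant; this includes the case $a=1$. On the cover $t\mapsto t^\ell$, one of these paths lifts to a path from the rational point $1$ to $\theta$. Hence $G_\Omega$ fixes $\theta$.

Let $\mathbb P$ be the projective space over $F$ whose space of linear forms is $F'$, and write $\lambda_s$ for the form attached to $s\in F'$. The geometric points of $\mathbb P$ are the nonzero $F$-linear maps $F'\to\overline{\mathbb Q}$, up to scalars.

Multiplication by $\theta$ induces an $F$-automorphism $g$ of $\mathbb P$ of order $\ell$. Its fixed points are the finitely many $F$-embeddings of $F'$. Let $v\in\mathbb P(\Omega)$ be the fixed point given by the inclusion. Then

$$(\lambda_s/\lambda_1)(v)=s\qquad(s\in F').\tag{4.1}$$

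In particular, $v$ lies on no hyperplane defined over $F$.

Since $F$ is countable and $g$ has finite order, there is a cofinal decreasing sequence $U_1\supset U_2\supset\cdots$ of $g$-stable $F$-complements in $\mathbb P$. Put

$$\Delta_i=\pi_1^\ell(U_i,v),\qquad \Delta=\varprojlim\Delta_i.$$

**Proposition 4.3.** *The only element of $\Delta$ fixed by $g$ is the identity.*

*Proof.* Let $H_i$ be the $i$-th term of the Frattini series of $\Delta_i$, which is an open characteristic subgroup. Let $(Y_i,y_i)\to(U_i,v)$ be the corresponding pointed cover. These covers form an inverse system, and $\Delta$ injects into $\varprojlim\Delta_i/H_i$.

The automorphism $g$ lifts uniquely to an automorphism of $Y_i$ fixing $y_i$. This gives compatible actions of $C=\mathbb Z/\ell\mathbb Z$, with finite fixed sets $Y_i^C$. The fibre of $Y_i$ over $v$ is equivariantly identified with $\Delta_i/H_i$. Thus $\Delta^g$ injects into $\varprojlim Y_i^C$, and it suffices to show that this limit is a single point.

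We first prove that

$$\varinjlim H^j(Y_i,\mathbb F_\ell)=0\qquad(j>0).\tag{4.2}$$

Given a class on $Y_i$, choose $U'\subset U_i$ as in Lemma 4.2. The restriction of the class to the preimage of $U'$ vanishes on some connected $\ell$-cover of $U'$. It therefore vanishes on the cover given by the $k$-th Frattini subgroup of $\pi_1^\ell(U',v)$, for all large $k$. As soon as $U_k\subset U'$, the map $Y_k\to Y_i$ factors through this cover. This proves (4.2).

Pass to the direct limit in the spectral sequences for equivariant cohomology. By (4.2) and the connectedness of the $Y_i$, we obtain

$$\varinjlim H^j_C(Y_i,\mathbb F_\ell)=H^j(C,\mathbb F_\ell)\simeq\mathbb F_\ell\qquad(j\ge0).$$

On the other hand, $C$ acts freely outside $Y_i^C$. The relative equivariant cohomology of $(Y_i,Y_i^C)$ is therefore the cohomology of $(Y_i/C,Y_i^C)$, which vanishes in degrees above $2\dim\mathbb P$. For $j>2\dim\mathbb P$, restriction thus gives compatible isomorphisms

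$$H^j_C(Y_i,\mathbb F_\ell)\simeq \operatorname{Map}\bigl(Y_i^C,H^j(C,\mathbb F_\ell)\bigr).$$

It follows that the continuous $\mathbb F_\ell$-valued functions on the profinite set $\varprojlim Y_i^C$ form a space of dimension one. This set is therefore a point. ∎

**4.2.2.** We can now enlarge the neutral field.

**Theorem 4.4.** *If the number field $F$ is neutral, then so is every finite Galois $\ell$-extension of $F(\mu_\ell)$.*

*Proof.* By Kummer theory, such an extension is reached from $F$ by successively adjoining elements whose $\ell$-th powers lie in the previous field, starting with a primitive $\ell$-th root of unity. It therefore suffices to prove that the field $F'$ of 4.2.1 is neutral.

Fix $\sigma\in G_\Omega$. For $x\in U_i(F)$ and a path $p$ from $v$ to $x$ in $U_i$, put

$$c_i=p^{-1}\sigma(p)\in\Delta_i.$$

Any other choice of $x$ and $p$ replaces $p$ by $\gamma p$, where $\gamma$ is a path between $F$-points. By Lemma 4.1, $\gamma$ is invariant, so $c_i$ does not depend on these choices. The $c_i$ are therefore compatible, and define an element $c\in\Delta$.

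The automorphism $g$ is defined over $F$ and fixes $v$. Hence $g(p)$ is a path from $v$ to the $F$-point $g(x)$, and

$$g(c_i)=g(p)^{-1}\sigma(g(p))=c_i.$$

By Proposition 4.3, we have $c=1$. Every path from $v$ to a point of $U_i(F)$ is thus $G_\Omega$-invariant.

Now let $s_1,\dots,s_r\in F'$ be distinct. For large $i$, the forms $\lambda_1$ and $\lambda_{s_j-s_k}$, for $j\neq k$, vanish nowhere on $U_i$. The functions $\lambda_{s_j}/\lambda_1$ then form a family on $U_i$.

At a point of $U_i(F)$, the values of this family lie in $F$, and so form a neutral tuple. By (4.1), its values at $v$ are $s_1,\dots,s_r$. Proposition 2.3 shows that this tuple is neutral. ∎

## 5. Nilpotent extensions and monodromy

It remains to apply Theorem 4.4 to neutral fields. For complex multiplication, the $q$-integers of Section 3 are replaced by Lattès maps.

### 5.1. The case of complex multiplication

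Let $K$, $E$ and $T$ be as in the introduction, and put $\Omega=\mathbb Q^\ell_T$. Lemma 2.2, applied to the class of $\ell$-groups and to the trivial covers, shows that $T$ is neutral.

**Proposition 5.1.** *The field $K$ is neutral over $\mathbb Q^\ell_T$.*

*Proof.* Identify $\mathcal O_K$ with $\operatorname{End}E$ through its action on the Lie algebra. For $\alpha\in1+3\mathcal O_K$, define the rational function $\phi_\alpha$ by

$$\phi_\alpha\circ x=x\circ[\alpha].$$

It maps infinitely many points of $T$ into $T$, so it is defined over $\Omega$. Its finite poles lie in $T$.

If $\alpha\ne\alpha'$ both lie in $1+3\mathcal O_K$, then $\alpha\pm\alpha'\neq0$. The equation $\phi_\alpha(x(P))=\phi_{\alpha'}(x(P))$ means that $[\alpha-\alpha']P=0$ or $[\alpha+\alpha']P=0$. It therefore has finitely many solutions in $\mathbb A^1$, all of them in $T$.

Let $Q$ be a point of order $3$, and put $q=x(Q)$. We have $[\alpha]Q=Q$, and $x$ is étale at $Q$. Hence

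$$\phi_\alpha(q)=q,\qquad \phi_\alpha'(q)=\alpha.$$

In particular, $K\subset\Omega$.

Let $\alpha_1,\dots,\alpha_r\in1+3\mathcal O_K$ be distinct. Let $S\subset T$ consist of the finite poles of the $\phi_{\alpha_i}$ and of the solutions other than $q$ of the equations $\phi_{\alpha_i}=\phi_{\alpha_j}$, for $i\ne j$. The functions

$$f_i(t)=\frac{\phi_{\alpha_i}(t)-q}{t-q}$$

form a family on $B=\mathbb A^1\setminus S$, with $f_i(q)=\alpha_i$.

Choose $b\in T\setminus(S\cup\{q\})$. The tuple $\mathbf f(b)$ is an affine image over $\Omega$ of a tuple in $T$, so it is neutral. Since $T$ is neutral, $b$ and $q$ are joined by an invariant path in $B$. By Proposition 2.3, the tuple $(\alpha_1,\dots,\alpha_r)$ is neutral.

Finally, every finite subset of $K$ is carried into $1+3\mathcal O_K$ by an affine map over $K$. ∎

*Proof of Theorem B.* By Proposition 5.1 and Theorem 4.4, every finite Galois $\ell$-extension of $K(\mu_\ell)$ is neutral, and hence contained in $\mathbb Q^\ell_T$. ∎

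To make this explicit, let $S_0\subset\mathbb P^1(\overline{\mathbb Q})$ be a finite set containing $0,1,\infty$. Let $\mathcal S_\ell(S_0)$ be the smallest collection of sets that contains $S_0$ and is stable under two operations:

- applying the Möbius transformation that sends three chosen points of the set to $0,1,\infty$;
- taking the preimage under $t\mapsto t^\ell$.

The main theorem of [AI88] states that the pro-$\ell$ monodromy fixed field of $\mathbb P^1\setminus S_0$ is generated by the finite points of the sets in $\mathcal S_\ell(S_0)$. Theorem B therefore gives the following.

**Corollary 5.2.** *Every finite nilpotent extension of $K$ is contained in the field generated by the finite points of the sets in $\mathcal S_\ell(x(E[2n]))$, as $\ell$ and $n$ vary.* ∎

### 5.2. General conclusion

*Proof of Theorem A.* Let $F$ be $d$-constructible, and put $\Omega=\mathbb Q^{\mathcal C_D}_{0,3}$. This field does not depend on $\ell$, and Theorem 3.3 shows that $F$ is neutral over it for every prime $\ell$.

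A finite nilpotent Galois extension $L/F$ is a compositum of Galois $\ell$-extensions $L_\ell/F$. By Theorem 4.4, each $L_\ell(\mu_\ell)$ is neutral for the prime $\ell$, and hence contained in $\Omega$. Therefore $L\subset\Omega$. ∎

*Proof of the Corollary.* Take $d=3$, so that $D=3$ and $\mathcal C_D$ is the class of solvable groups. By Burnside's theorem, a Galois number field of degree $2^a3^b$ is a tower of quadratic and cubic extensions, so it is $3$-constructible.

Assertion (2) follows by applying Theorem A to the fixed field of the nilpotent normal subgroup. For (1), the Galois closure of a field of degree at most $4$ has degree dividing $24$, so the field is $3$-constructible and Theorem A applies again. ∎
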